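\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=23cm,width=15.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\lcm}{lcm}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{\textbf{On the Bernstein--Sato polynomials of a series of hypersurface singularities.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

Steenbrink's conjecture, proved by M.~Saito, gives the spectrum of $f+g^N$ for large $N$. We solve the corresponding problem for the Bernstein--Sato polynomial, multiplicities included, with no hypothesis on the singular loci of $f$ and $g$. The roots form finitely many arithmetic progressions of step $1/N$, corrected at finitely many points $-\alpha-\kappa/N$ by data independent of $N$.

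\bigskip
\noindent{\bf Key words.} Bernstein--Sato polynomial, non-isolated singularity, Iomdin series, vanishing cycles, microlocal $V$-filtration.

\bigskip
\noindent{\bf Classification.} 32 S 25, 32 S 40, 32 C 38.

\section{Introduction}

Let $f$ and $g$ be holomorphic germs vanishing at the origin of $\C^n$, with $f\ne0$ and $df(0)=0$. This article computes the local Bernstein--Sato polynomial of
$$F_N=f+g^N$$
for all large $N$. We write $B_h(s)=b_h(s)/(s+1)$ for the reduced Bernstein--Sato polynomial of a germ $h$. There are three results.

\begin{enumerate}[1)]
\item The stabilization theorem \ref{main}. We attach to $(f,g)$ integers $m(\alpha,\kappa)\ge0$, independent of $N$, such that for all large $N$
$$B_{F_N}(s)=\lcm_{\alpha\in\Q,\ -N/2<\kappa\le N/2}\Big(s+\alpha+\frac\kappa N\Big)^{m(\alpha,\kappa)} .$$
Only finitely many $\alpha$, and finitely many classes of $\kappa$ modulo $\Z$, occur. The function $m$ is $1$-periodic in $\kappa$ near $+\infty$ and near $-\infty$.

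\item The identification of the periodic part (Proposition \ref{bulk}). Suppose, for instance, that the monodromy of $f$ is semisimple on the vanishing cycles outside $\{g=0\}$. Then, with boundedly many exceptions, the roots of $B_{F_N}(-s)$ are the numbers
$$\beta+\frac{c+j}{N},\qquad 0\le j<N .$$
Here $-\beta$ is a root of the reduced Bernstein--Sato polynomial of $f$ at nearby points outside $\{g=0\}$, and $c\in[0,1)$ is a vertical exponent attached to $\beta$. For cones no semisimplicity is needed (Proposition \ref{cone}).

\item The persistence of the roots of $B_f$ (Proposition \ref{persist}). Each is a limit of roots of $B_{F_N}$ of at least the same multiplicity.
\end{enumerate}

Series $f+g^N$ are the classical link between non-isolated and isolated singularities. For a singular locus of dimension one, their Milnor number was found by Iomdin [I.74] and their monodromy zeta function by Siersma [Si.90]. Steenbrink conjectured a formula for their spectrum [St.89], and M.~Saito proved it [Sa.91]. Guibert, Loeser and Merle removed the hypothesis on the singular locus and treated the motivic Milnor fibre [GLM.06]. For recent work on cones, see [A.25] and [AGGL.26].

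These results describe the monodromy, and so concern only the classes modulo $\Z$ of the roots of $B_{F_N}$. The roots themselves vary in $\mu$-constant families, and the spectrum does not determine them. The closest earlier formula we know is the Thom--Sebastiani formula of Yano [Y.78] and Saito [Sa.94], which covers the case where $g$ is a variable not occurring in $f$. We know of no earlier formula, even a conjectural one, for a general series with a one-dimensional singular locus. Example 2 in \ref{examples} shows that the literal transposition of Steenbrink's formula is false.

The proof expands $e^{-f/b}$ first with respect to $b$ and then with respect to $g$. The comparison of filtrations in \ref{weight} is a special case of the idea of Sabbah's theory of slopes [Sb.87]. Lemmas \ref{coker} and \ref{chain} together are a $D$-module form of the decomposition of vanishing cycles in [Sa.91] and [GLM.06]. The new part is the determination of the saturated lattice inside this decomposition. We do not give an explicit lower bound for $N$.

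\section{Asymptotic components.}

Throughout, $\mathcal O=\C\{x_1,\dots,x_n\}$ and $D$ is the ring of germs of differential operators at $0$. All $D$-modules are germs at $0$, and so are their supports. The nilpotency order of an endomorphism is the least $m\ge0$ such that its $m$-th power vanishes.

\subsection{Generalities.}

\begin{lemma}\label{comp}
Let $E$ be a vector space with an exhaustive decreasing filtration $W$, indexed by an infinite cyclic subgroup of $\Q$. Let $T$ be a finite family of commuting endomorphisms preserving $W$. Assume that $T$ is locally finite on each $\gr^c_WE$, and that each joint eigenvalue occurs in only finitely many $\gr_W^cE$.

Then $E/W^c$ is the direct sum of its generalized eigenspaces, and the one with eigenvalue $\lambda$ is independent of $c\gg0$. Call it $E^\lambda$, and let $\pi_\lambda:E\to E^\lambda$ be the projection. Consider a $T$-equivariant map from $E$ to a space on which $T-\lambda$ is locally nilpotent. If it vanishes on some $W^c$, it factors through $\pi_\lambda$.
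\end{lemma}

\begin{proof}
Local finiteness is preserved by extensions and by increasing unions, so it holds on $E/W^c$. Taking a generalized eigenspace is exact on locally finite modules, which gives the independence of $c$. A map as in the last assertion kills all the other generalized eigenspaces of $E/W^c$.
\end{proof}

We call the $E^\lambda$ the \emph{components} of $E$. Cofinal filtrations give the same components. An operator which shifts $W$ by a bounded amount, and shifts $T$ by a constant $\lambda_0$, induces maps $E^\lambda\to E^{\lambda+\lambda_0}$ commuting with the projections.

\begin{lemma}\label{generic}
Let $H$ be a holonomic $D$-module with commuting nilpotent endomorphisms $u,v$, and let $U'\subset U$ be submodules. For $\eps\in\C$, let $o_\eps(U,U')$ be the nilpotency order of $u+\eps v$ on
$$\C[u+\eps v]\,U\big/\C[u+\eps v]\,U' .$$
Then $o_\eps(U,U')$ has the same value for all but finitely many $\eps$. We denote this value by $o(U,U')$.
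\end{lemma}

\begin{proof}
The module $H$ has finite length. A simple holonomic module $S$ has a finite-dimensional endomorphism algebra [K.75], which is therefore $\C$. If $t$ is an indeterminate, it follows that every $D[t]$-submodule of $S[t]$ has the form $p(t)S[t]$.

Let $Y\subset H[t]$ be a $D[t]$-submodule, and let $Y(\eps)\subset H$ be its image under $t=\eps$. The quotient $H[t]/Y$ has a finite filtration in which each graded piece is of the form $S[t]$ or is killed by a non-zero polynomial in $t$. Away from the roots of these polynomials, the length of $H/Y(\eps)$ is the number of pieces of the first kind.

Apply this to $Y=\C[t,u+tv]U'$ and to $Y_m=Y+(u+tv)^mU[t]$. We have $o_\eps\le m$ exactly when $H/Y(\eps)$ and $H/Y_m(\eps)$ have the same length. Only finitely many $m$ need be considered, because $u+tv$ is nilpotent.
\end{proof}

\subsection{Case of one function.}

For a non-zero germ $h$ with $h(0)=0$, put
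$$\delta_h=e^{-h/b},\qquad M(h)=\mathcal O[b,b^{-1}]\,\delta_h,\qquad L(h)=D[\theta,b]\,\delta_h .$$
Here $D$ and $\theta=b\,\partial_b$ act by the rules of calculus. In the notation of [Sa.94], $b=\partial_t^{-1}$, $\delta_h=\delta(t-h)$ and $\theta=\partial_tt=-s$.

Call a holonomic module \emph{admissible} if its composition factors occur in $D$-modules underlying mixed Hodge modules. We use the following known results.

\begin{enumerate}[(A)]
\item $B_h$ is the minimal polynomial of $-\theta$ on $L(h)/bL(h)$. Its roots are rational and lie in $(-n,0)$ ([Sa.94], 0.3 and 0.4, and [K.76]).
\item $L(h)/bL(h)$ is admissible, being a finite extension of subquotients of the vanishing cycle modules of $h$ ([Sa.94], \S2, and [Sa.90]).
\item The characteristic variety of $D\delta_h\simeq Dh^s$ is contained in the closure of the set $\{(x,\tau\,dh(x)):\tau\in\C\}$ ([K.76], Theorem 5.3).
\end{enumerate}

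Lemma \ref{comp} applies to $\theta$ and the filtration $b^cL(h)$. It gives admissible modules $M(h)^\alpha$ and projections $\pi_\alpha$. \emph{We always identify $M(h)^\alpha$ with $M(h)^{\alpha+1}$ by means of $b$.} Put $L(h)^\alpha=\pi_\alpha(L(h))$. This submodule is zero for $\alpha\le0$, contains $L(h)^{\alpha-1}$, and equals $M(h)^\alpha$ for large $\alpha$. By (A),
\begin{equation}\label{mult}
\begin{gathered}
\text{the multiplicity of $-\alpha$ as a root of $B_h$ is}\\
\text{the nilpotency order of $\theta-\alpha$ on $L(h)^\alpha/L(h)^{\alpha-1}$.}
\end{gathered}
\end{equation}
For $h=f$ we write $M,L,\delta$, and we put $H_\alpha=L^\alpha/L^{\alpha-1}$.

\subsection{Case of a pair of functions.}

The direct image of a $D$-module $H$ by the graph $z=g(x)$ is $H[\partial_z]=\bigoplus_{k\ge0}H\partial_z^k$, with
$$z\,(m\partial_z^k)=gm\,\partial_z^k-k\,m\,\partial_z^{k-1},\qquad
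\partial_{x_i}(m\partial_z^k)=(\partial_{x_i}m)\,\partial_z^k-\frac{\partial g}{\partial x_i}\,m\,\partial_z^{k+1}.$$
Since $z-g$ is locally nilpotent on it, polynomials in $z$ can replace convergent series in $z$. Put $\eta=\partial_zz$. Put $R_j=z^jD[\eta]$ for $j\ge0$, and $R_j=\partial_z^{-j}D[\eta]$ for $j<0$.

We use the Kashiwara--Malgrange theory in the following form ([K.83], [M.83], and [Sa.90] for rationality).

\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item Let $H$ be admissible, with generators $m_1,\dots,m_r$, and put $V^c=\sum_{j\ge c}\sum_lR_jm_l$. There is a non-zero polynomial $P$ with rational roots such that $P(\eta)V^0\subset V^1$.

Write $H^\kappa$ for the components of $H[\partial_z]$ with respect to $\eta$ and $V$. They are holonomic, are supported in $\operatorname{Supp}H\cap\{g=0\}$, and are exact functors of $H$. They vanish for all $\kappa>0$ if and only if $H$ is supported in $\{g=0\}$, and in that case $H^0\simeq H$.
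\end{enumerate}

The $H^\kappa$ with $\kappa>0$ are the nearby cycles of $H$ along $g$, and $H^0$ is the module of unipotent vanishing cycles. Since $\partial_zz=\eta$ and $z\partial_z=\eta-1$,
\begin{equation}\label{ziso}
z:H^\kappa\longrightarrow H^{\kappa+1}\quad\text{is bijective for }\kappa\ne0 .
\end{equation}

Now put $\cM=M[\partial_z]$ and $\cL=L[\partial_z]$. The ring
$$A=\bigoplus_{(i,j)\in\Z^2}A_{i,j},\qquad A_{i,j}=b^iR_j[\theta],$$
acts on $\cM$. For $P\in A_{i,j}$ we have $\theta P=P(\theta+i)$ and $\eta P=P(\eta+j)$. The operator $\partial_{x_i}+(\partial g/\partial x_i)\partial_z$ induces the original action of $\partial_{x_i}$ on $M\subset\cM$. Hence
$$\cM=A\delta,\qquad \cL=\sum_{i\ge0,\ j\in\Z}A_{i,j}\delta,\qquad z\delta=g\delta .$$

\begin{defn}
We put $\cM^{\alpha,\kappa}=(M^\alpha)^\kappa$ and $\pi_{\alpha,\kappa}=\pi_\kappa\circ\pi_\alpha:\cM\to\cM^{\alpha,\kappa}$. We denote by $u=\theta-\alpha$ and $v=\eta-\kappa$ the two commuting nilpotent $D$-linear endomorphisms of $\cM^{\alpha,\kappa}$.
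\end{defn}

An element of $A_{i,j}$ maps $\cM^{\alpha,\kappa}$ to $\cM^{\alpha+i,\kappa+j}$. It commutes with the projections and with $u,v$.

\begin{lemma}\label{support}
There are an integer $q\ge1$ and non-zero polynomials $P_1,P_2$ with rational roots, those of $P_1$ being positive, such that
\begin{equation}\label{rel}
P_1(\theta)\delta,\ P_2(\eta)\delta\ \in\sum_{(i,j)\in\Delta\setminus\{0\}}A_{i,j}\,\delta,
\qquad \Delta=\{(i,j)\in\Z^2: i\ge0,\ j\ge-qi\}.
\end{equation}
Let $Z=P_1^{-1}(0)\times P_2^{-1}(0)$. If $\pi_{\alpha,\kappa}(\delta)\ne0$, then $(\alpha,\kappa)\in Z+\Delta$.
\end{lemma}

\begin{proof}
Take $P_1(\theta)=B_f(-\theta)$, so that $P_1(\theta)\delta\in b\cL$. Apply (D) to the submodule of $L/bL$ generated by $\delta$. It gives $P_2$ with
$$P_2(\eta)\delta\in\sum_{j\ge1}R_j\delta+b\cL .$$
These two relations involve finitely many bidegrees, so \eqref{rel} holds for large $q$.

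Suppose that $\pi_{\alpha,\kappa}(\delta)\ne0$ and $(\alpha,\kappa)\notin Z$. Then $P_1(\theta)$ or $P_2(\eta)$ is invertible on $\cM^{\alpha,\kappa}$. By \eqref{rel}, $\pi_{\alpha-i,\kappa-j}(\delta)\ne0$ for some non-zero $(i,j)\in\Delta$. Among the non-zero components of $\delta$, the index $\alpha$ is positive, and for each $\alpha$ the index $\kappa$ is bounded below. So this descent ends in $Z$. We conclude because $\Delta$ is closed under addition.
\end{proof}

Fix a common denominator $d_0$ of the coordinates of the points of $Z$. Since $\cM=A\delta$, the module $\cM^{\alpha,\kappa}$ vanishes unless $\alpha,\kappa\in\frac1{d_0}\Z$.

\section{The stabilization theorem.}

\subsection{The integers $m(\alpha,\kappa)$.}

Let $\Psi=\Psi^{\alpha,\kappa}$ be the direct limit of the modules $\cM^{\alpha,\kappa+k}$ under $z$, and let $\iota:\cM^{\alpha,\kappa}\to\Psi$ be the natural map. By \eqref{ziso}, $\iota$ is bijective for $\kappa>0$. With our identification by $b$, the module $\Psi$ and its endomorphisms $u,v$ depend only on $\alpha$ and $\kappa$ modulo $\Z$.

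Put $\Lambda=D[b]\delta\subset\cM$. It is stable under $b$. It is also stable under $z$, because $z$ commutes with $D[b]$ and $z\delta=g\delta$. Hence the submodules
$$S^{\alpha,\kappa}=\iota\,\pi_{\alpha,\kappa}(\Lambda)\subset\Psi$$
increase when $\alpha$ or $\kappa$ increases by $1$. For a fixed class of $\kappa$ modulo $\Z$, put
$$S^{\alpha,\infty}=\bigcup_{k\in\Z}S^{\alpha,\kappa+k},\qquad T^\alpha=\sum_{j\ge0}v^j\,S^{\alpha-j,\infty}.$$

\begin{defn}\label{defm}
Put
\begin{align*}
U^{\alpha,\kappa}&=S^{\alpha,\kappa}+(\kappa+v)\,T^{\alpha-1}\ \subset\Psi&&\text{for }\kappa\ne0,\\
U^{\alpha,0}&=\pi_{\alpha,0}(\Lambda)+\partial_z\,T^{\alpha-1}\ \subset\cM^{\alpha,0}.
\end{align*}
In the second line $\Psi$ is identified with $\cM^{\alpha,1}$. With the notation of Lemma \ref{generic}, define
$$m(\alpha,\kappa)=o(U^{\alpha,\kappa},U^{\alpha-1,\kappa}),\qquad m_\infty(\alpha,\kappa)=o(T^\alpha,T^{\alpha-1}).$$
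The integer $m_\infty(\alpha,\kappa)$ depends on $\kappa$ only modulo $\Z$.
\end{defn}

\begin{thm}\label{main}
The following assertions hold.
\begin{enumerate}[i)]
\item $m(\alpha,\kappa)$ and $m_\infty(\alpha,\kappa)$ vanish unless $0<\alpha\le n$ and $\alpha,\kappa\in\frac1{d_0}\Z$.
\item There is a constant $K$ such that
$$m(\alpha,\kappa)=m_\infty(\alpha,\kappa)\ \text{ for }\kappa>K,\qquad m(\alpha,\kappa)=m_\infty(\alpha-1,\kappa)\ \text{ for }\kappa<-K .$$
\item For all large $N$,
$$B_{f+g^N}(s)=\lcm_{\alpha\in\Q,\ -N/2<\kappa\le N/2}\Big(s+\alpha+\frac\kappa N\Big)^{m(\alpha,\kappa)} .$$
\end{enumerate}
\end{thm}

The proof occupies the rest of this subsection and the next three. We begin with two observations.

By Lemma \ref{support} there is a constant $c_1\ge0$ such that
\begin{equation}\label{cone1}
\pi_{\alpha,\kappa}(\Lambda)\ne0\quad\Longrightarrow\quad\alpha>0\ \text{ and }\ \kappa\ge-q\alpha-c_1 .
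\end{equation}
Next, let $E_0\supset E_1\supset\cdots$ be subspaces of $\Psi$, and let $p_j$ be a polynomial of degree exactly $j$. Then
\begin{equation}\label{span}
\sum_{j\ge0}p_j(v)E_j=\sum_{j\ge0}v^jE_j ,
\end{equation}
because $p_0,\dots,p_j$ and $1,\dots,v^j$ span the same space of polynomials.

\begin{lemma}\label{ends}
For every $\alpha_1$ there is $K\ge1$ such that, for $\alpha\le\alpha_1$,
$$\pi_{\alpha,\kappa}(\Lambda)=0\ \text{ if }\kappa<-K,\qquad S^{\alpha,\kappa}=S^{\alpha,\infty}\ \text{ if }\kappa\ge K .$$
For these $\alpha$ and for every $\eps$, the integer $o_\eps(U^{\alpha,\kappa},U^{\alpha-1,\kappa})$ equals $o_\eps(T^\alpha,T^{\alpha-1})$ if $\kappa>K$, and equals $o_\eps(T^{\alpha-1},T^{\alpha-2})$ if $\kappa<-K$.
\end{lemma}

\begin{proof}
Only finitely many $\alpha$ and finitely many classes of $\kappa$ matter, and $\Psi$ has finite length. Together with \eqref{cone1}, this gives $K$.

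For $\kappa>K$, apply \eqref{span} with $p_0=1$ and $p_j=(\kappa+v)v^{j-1}$. It gives $U^{\alpha,\kappa}=T^\alpha$. For $\kappa<-K$ we have $U^{\alpha,\kappa}=(\kappa+v)T^{\alpha-1}$, and $\kappa+v$ is an automorphism of $\Psi$ commuting with $u$ and $v$.
\end{proof}

\subsection{The filtration of slope $1/N$.}\label{weight}

Let $N>q$. Put
$$w(\alpha,\kappa)=\alpha+\frac\kappa N,\qquad\Theta=\theta+\frac\eta N,\qquad W^c=\sum_{w(i,j)\ge c}A_{i,j}\,\delta\quad\Big(c\in\tfrac1N\Z\Big).$$
Note that $w\ge1/N$ on $\Delta\setminus\{0\}$.

\begin{lemma}\label{compare}
Lemma \ref{comp} applies to $\cM$, $W$ and $\Theta$. The component of eigenvalue $\gamma$ and its projection are
$$\cM^{[\gamma]}=\bigoplus_{w(\alpha,\kappa)=\gamma}\cM^{\alpha,\kappa},\qquad\pi_{[\gamma]}=\sum_{w(\alpha,\kappa)=\gamma}\pi_{\alpha,\kappa}.$$
\end{lemma}

\begin{proof}
Let $P\in A_{i,j}$ and $c=w(i,j)$. By \eqref{rel}, the class of $P\delta$ in $\gr^c_W$ is killed by $P_1(\theta-i)$ and by $P_2(\eta-j)$. So $(\theta,\eta)$ is locally finite on $\gr^c_W$, and the eigenvalues of $\Theta$ there lie in the finite set $c+w(Z)$. Thus Lemma \ref{comp} applies both to $\Theta$ and to the pair $(\theta,\eta)$. Let $\pi'_{\alpha,\kappa}$ be the projections obtained for the pair. The projection for $\Theta$ and $\gamma$ is the sum of those with $w(\alpha,\kappa)=\gamma$. It remains to show that the surjections $\pi'_{\alpha,\kappa}$ and $\pi_{\alpha,\kappa}$ have the same kernel.

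By Lemma \ref{support}, $\pi_{\alpha,\kappa}(A_{i,j}\delta)\ne0$ implies $w(i,j)\le w(\alpha,\kappa)-\min w(Z)$. So $\pi_{\alpha,\kappa}$ kills $W^c$ for large $c$, and it factors through $\pi'_{\alpha,\kappa}$.

Conversely, $\pi'_{\alpha,\kappa}(\delta)\ne0$ also implies $(\alpha,\kappa)\in Z+\Delta$. Indeed the descent in Lemma \ref{support} applies. It ends because each step lowers $w$ by at least $1/N$, while $\delta\in W^0$ forces $w(\alpha,\kappa)\ge\min w(Z)$.

In particular $\pi'_{\alpha,\kappa}$ kills $b^c\cL$ for $c\ge\alpha$, so it factors through $\pi_\alpha:\cM\to M^\alpha[\partial_z]$. Choose generators $\pi_\alpha(m_l)$ of $M^\alpha$. The indices of the non-zero components of $m_l$ for $\pi'$ lie in finitely many translates of $\Delta$. Therefore
$$\pi'_{\alpha,\kappa}(R_jm_l)=R_j\,\pi'_{\alpha,\kappa-j}(m_l)=0\qquad\text{for }j\gg0 .$$
The map induced on $M^\alpha[\partial_z]$ thus kills $V^c$ for large $c$, and it factors through $\pi_\kappa$.
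\end{proof}

\subsection{Passage from $f$ to $F_N$.}

Write $F=F_N$, and put
$$Q=\partial_z-Nz^{N-1}b^{-1},\qquad\theta'=\theta+z^Nb^{-1}.$$
Conjugation by $e^{-z^N/b}$ defines an automorphism of $A$. It fixes $D$, $z$ and $b$, sends $\partial_z$ to $Q$ and $\theta$ to $\theta'$, and preserves the weight $w$. In particular $Q$ commutes with $D$, $b$ and $\theta'$. Moreover
$$\Theta=\theta'+\tfrac1N\,Qz,\qquad\Theta\,Q=Q\,(\Theta-\tfrac1N).$$

\begin{lemma}\label{twist}
There is a $D[b,b^{-1}]$-linear isomorphism $\cM/Q\cM\simeq M(F)$ which sends $\delta$ to $\delta_F$ and $\Theta$ to $\theta$. The image of $W^c$ in $M(F)$ is
$$\overline W{}^c=\sum_{j\ge0,\ w(i,j)\ge c}D[\theta]\,g^jb^i\,\delta_F .$$
\end{lemma}

\begin{proof}
The operator $Q$ raises the degree in $\partial_z$ by one and preserves the leading coefficient. Hence $\cM=M\oplus Q\cM$. For $m\in M$ we have, modulo $Q\cM$,
$$\partial_{x_i}\cdot m\equiv\partial_{x_i}m-b^{-1}\frac{\partial(g^N)}{\partial x_i}\,m,\qquad\Theta m\equiv\theta'm=\theta m+b^{-1}g^Nm .$$
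These are the rules which define $M(F)$.

The part of weight $c$ of $A$ is spanned over $D$ by the monomials $Q^k\theta'^{\,l}z^jb^i$ with $j,k,l\ge0$ and $w(i,j-k)=c$. Those with $k>0$ map $\delta$ into $Q\cM$. This gives the formula for $\overline W{}^c$.
\end{proof}

The module $\overline W{}^0$ contains $(g^N/b)^l\delta_F$ for every $l$. To compare it with $L(F)$ we therefore need a finiteness statement. We use the classical method of coherence relative to a non-characteristic projection (compare [BLM.91]).

\begin{prop}\label{finite}
Let $N$ be large, and put $\Phi(x,\lambda)=f+\lambda g^N$.
\begin{enumerate}[i)]
\item Near $(0,1)$ we have $|g^N|\le C\,|d_x\Phi|$ for some constant $C$.
\item There is an integer $c_0$, depending on $N$, such that $(g^N/b)^l\delta_F\in b^{-c_0}L(F)$ for all $l\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $g\ne0$. Take an embedded resolution of $fg$, and take $N$ larger than the multiplicities of $f$ along the components of its divisor. Near a point above $0$, choose coordinates $y$ in which $f$ and $g$ are monomials times units, with $y_1$ dividing $f$. Let $a$ and $a'$ be the exponents of $y_1$ in $f$ and $g$. As $1\le a<N$, we have $a\ne Na'$. For $(y,\lambda)\to(0,1)$,
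$$y_1\,\partial_{y_1}\Phi-(a+o(1))\,\Phi=(Na'-a+o(1))\,g^N .$$
The first term on the left is $O(|d_x\Phi|)$. By \L ojasiewicz's gradient inequality, $|\Phi|=o(|d_x\Phi|+|g^N|)$. This proves i) near the chosen point. Properness of the resolution gives i).

By i) and the analytic criterion for integral dependence [LT.08], $\partial_\lambda\Phi=g^N$ is integral over the ideal of the $\partial_{x_i}\Phi$. So there is a polynomial in the cotangent variables $(\xi,\tau)$, homogeneous and monic in $\tau$, which vanishes on all multiples of $d\Phi$. Apply (C) to $\Phi$. By the Nullstellensatz, a power of this polynomial is the principal symbol of an operator annihilating $\delta_\Phi$. This operator has the form
$$\partial_\lambda^{c_0}+\sum_{i<c_0}G_i(x,\lambda,\partial_x)\,\partial_\lambda^i .$$
Dividing by it, we write every $\partial_\lambda^l\delta_\Phi=(-g^N/b)^l\delta_\Phi$ as a combination of those with $l<c_0$. The coefficients are operators which do not involve $\partial_\lambda$. Setting $\lambda=1$ gives ii).
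\end{proof}

\begin{lemma}\label{coker}
For large $N$ and every $\gamma$,
$$M(F)^\gamma\simeq\cM^{[\gamma]}\big/Q\,\cM^{[\gamma+1/N]} .$$
The operator $\theta-\gamma$ is induced by $u+v/N$, and $L(F)^\gamma$ is the image of $\C[u+v/N]\,\pi_{[\gamma]}(\Lambda)$.
\end{lemma}

\begin{proof}
Let $c$ be an integer. Suppose that $j\ge0$ and $w(i,j)\ge c$. Write $j=lN+r$ with $0\le r<N$. Then $g^jb^i=g^r(g^N/b)^l\,b^{i+l}$ and $i+l\ge c$. Lemma \ref{twist} and Proposition \ref{finite} give
$$b^cL(F)\subset\overline W{}^c\subset b^{c-c_0}L(F).$$
So the components of $M(F)$ can be computed with $\overline W$. Now take generalized eigenspaces in the exact sequence
$$\cM/W^{c+1/N}\overset{Q}{\longrightarrow}\cM/W^c\longrightarrow M(F)/\overline W{}^c\longrightarrow0$$
and apply Lemma \ref{compare}. For the last assertion, note that $L(F)$ is the image of $\C[\Theta]\Lambda$.
\end{proof}

The line $w=\gamma$ is a disjoint union of \emph{chains} $\{(\alpha-j,\kappa+jN)\}_{j\in\Z}$. Each chain has a unique representative $(\alpha,\kappa)$ with $-N/2<\kappa\le N/2$. Since $Q$ maps $\cM^{\alpha,\kappa+1}$ into $\cM^{\alpha,\kappa}\oplus\cM^{\alpha-1,\kappa+N}$, the cokernel in Lemma \ref{coker} is a direct sum indexed by the chains.

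Fix a chain, and put
$$\cM_j=\cM^{\alpha-j,\kappa+jN},\qquad X=\frac{\kappa+v}N .$$
Let $(X)_j$ be the rational functions defined by $(X)_0=1$ and $(X)_{j+1}=(X+j)(X)_j$ for $j\in\Z$.

\begin{lemma}\label{chain}
If $\kappa\ne0$, the summand of $M(F)^\gamma$ attached to the chain is $\Psi$, and $\cM_j$ maps to it by $(X)_j\,\iota$.

If $\kappa=0$, the summand is $\cM_0=\cM^{\alpha,0}$, and for $j\ge1$ the module $\cM_j$ maps to it by $\frac1N\,\partial_z\,(X+1)_{j-1}\,\iota$.
\end{lemma}

\begin{proof}
Suppose that $\kappa+jN\ne0$. By \eqref{ziso}, every element of $\cM^{\alpha-j,\kappa+jN+1}$ has the form $zm$ with $m\in\cM_j$. The relation $Qzm\equiv0$ reads
\begin{equation}\label{gamma}
(X+j)\,m\equiv z^Nb^{-1}m ,
\end{equation}
and $X+j$ is invertible on $\cM_j$.

If $\kappa\ne0$, this applies to all $j$. The summand is then the direct limit of the $\cM_j$ under the maps $z^Nb^{-1}(X+j)^{-1}$. The maps $(X)_j\,\iota$ are compatible with this system and are bijective for $j\ge1$. This proves the first assertion.

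If $\kappa=0$, then by \eqref{ziso} the relations \eqref{gamma} identify all $\cM_j$ with $j\le0$ to $\cM_0$, and all $\cM_j$ with $j\ge1$ to $\cM_1$. The remaining relation is
$$\partial_zm\equiv Nz^{N-1}b^{-1}m,\qquad m\in\cM^{\alpha,1}.$$
Since $z^{N-1}b^{-1}:\cM^{\alpha,1}\to\cM_1$ is bijective, it eliminates $\cM_1$ and imposes no condition on $\cM_0$. The stated maps follow.
\end{proof}

These identifications commute with $u$, with $v$ and with the shift by $b$.

\subsection{The lattice of $F_N$.}

The projection $\pi_{[\gamma]}$ adds up several components of one element of $\Lambda$. The next proposition says that, for large $N$, these components can be prescribed independently.

Fix $\gamma_0\ge1$, put $\alpha_1=2\gamma_0+c_1$, and let $K$ be given by Lemma \ref{ends}.

\begin{prop}\label{lattice}
For large $N$ and all $\gamma\le\gamma_0$,
$$\pi_{[\gamma]}(\Lambda)=\bigoplus_{w(\alpha,\kappa)=\gamma}\pi_{\alpha,\kappa}(\Lambda),
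\qquad
L(F)^\gamma=\bigoplus_{\substack{w(\alpha,\kappa)=\gamma\\-N/2<\kappa\le N/2}}\C\Big[u+\frac vN\Big]\,U^{\alpha,\kappa}.$$
\end{prop}

\begin{proof}
Take $N$ as in Lemma \ref{coker}, with $N\ge2q$ and $N>(2K+1)d_0$. Suppose that $w(\alpha,\kappa)=\gamma$ and $\pi_{\alpha,\kappa}(\Lambda)\ne0$. By \eqref{cone1}, $(N-q)\alpha\le N\gamma_0+c_1$. Hence
\begin{equation}\label{range}
0<\alpha\le\alpha_1\quad\text{and}\quad\kappa\ge-K .
\end{equation}
There are thus finitely many such pairs. Number them $(\beta_l,\kappa_l)$, with $\kappa_0<\kappa_1<\dots<\kappa_r$. The $\beta_l$ are distinct elements of $\frac1{d_0}\Z$, so
$$\kappa_{l+1}-\kappa_l\ge N/d_0>2K+1 .$$

Put $j_0=0$. For $l\ge1$ we have $\kappa_l>K$, and we choose an integer $j_l\ge0$ with $K\le\kappa_l-j_l<K+1$. Lemma \ref{ends} gives
$$\pi_{\beta_l,\kappa_l}(z^{j_l}\Lambda)=z^{j_l}\,\pi_{\beta_l,\kappa_l-j_l}(\Lambda)=\pi_{\beta_l,\kappa_l}(\Lambda).$$
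For $l'<l$ we have $\kappa_{l'}-j_l<-K$, so $\pi_{\beta_{l'},\kappa_{l'}}(z^{j_l}\Lambda)=0$. Thus the submodule $z^{j_l}\Lambda\subset\Lambda$ maps onto the $l$-th summand and to zero in the earlier ones. By descending induction on $l$, every summand lies in $\pi_{[\gamma]}(\Lambda)$. This is the first equality.

Now fix a chain, with representative $(\alpha,\kappa)$, so that $\alpha\le\gamma_0+\frac12\le\alpha_1$. For $j<0$ we have $\kappa+jN<-K$, and by \eqref{range} the image of $\Lambda$ in $\cM_j$ is zero. For $j\ge1$ we have $\kappa+jN>K$, and $\iota$ maps the image of $\Lambda$ in $\cM_j$ onto $S^{\alpha-j,\infty}$. By \eqref{span},
$$\sum_{j\ge1}(X+1)_{j-1}\,S^{\alpha-j,\infty}=T^{\alpha-1}.$$
By Lemma \ref{chain}, the image of $\Lambda$ in the summand of the chain is therefore $S^{\alpha,\kappa}+X\,T^{\alpha-1}$ if $\kappa\ne0$, and $\pi_{\alpha,0}(\Lambda)+\partial_zT^{\alpha-1}$ if $\kappa=0$. In both cases it is $U^{\alpha,\kappa}$. The second equality now follows from the first and from Lemma \ref{coker}.
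\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Apply Proposition \ref{lattice} to $\gamma$ and to $\gamma-1$. By \eqref{mult}, for $\gamma\le\gamma_0$ the multiplicity of $-\gamma$ in $B_F$ is
$$\max\big\{\,o_{1/N}(U^{\alpha,\kappa},U^{\alpha-1,\kappa})\ :\ w(\alpha,\kappa)=\gamma,\ -N/2<\kappa\le N/2\,\big\}.$$
By Lemma \ref{ends}, the pairs with $\alpha\le\alpha_1$ give only finitely many distinct functions $\eps\mapsto o_\eps(U^{\alpha,\kappa},U^{\alpha-1,\kappa})$. By Lemma \ref{generic}, for large $N$ they all take their generic value at $\eps=1/N$. We have proved:

\smallskip
$(*)$ \emph{For every $\gamma_0$, for all $N$ large enough in terms of $\gamma_0$, and for all $\gamma\le\gamma_0$, the multiplicity of $-\gamma$ in $B_{F_N}$ is the maximum of the $m(\alpha,\kappa)$ with $\alpha+\kappa/N=\gamma$ and $-N/2<\kappa\le N/2$.}
\smallskip

Suppose that $m(\alpha,\kappa)>0$. Then $\alpha>0$ by \eqref{cone1}. By $(*)$, $-\alpha-\kappa/N$ is a root of $B_{F_N}$ for all large $N$, and (A) gives $\alpha\le n$. By Lemma \ref{ends}, $m_\infty(\alpha,\kappa)=m(\alpha,\kappa+k)$ for large integers $k$. This proves i).

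Now take $\gamma_0=n+1$. Assertion ii) follows from Lemma \ref{ends} for $\alpha\le\alpha_1$, and from i) for $\alpha>\alpha_1$. Neither side of iii) has a root less than $-n-1$, so iii) follows from $(*)$.
\end{proof}

\subsection{Two consequences.}

Define the \emph{periodic part} of $B_{F_N}$ by
$$\Pi_N(s)=\lcm_{\alpha\in\Q,\ 0\le\kappa<N}\Big(s+\alpha+\frac\kappa N\Big)^{m_\infty(\alpha,\kappa)} .$$

\begin{cor}\label{period}
For large $N$, the zeros and poles of $B_{F_N}/\Pi_N$ lie among the points $-\alpha-\kappa/N$ with
$$\alpha,\kappa\in\tfrac1{d_0}\Z,\qquad0<\alpha\le n+1,\qquad|\kappa|\le K .$$
Their number, counted with multiplicity, is bounded independently of $N$.
\end{cor}

\begin{proof}
For $\kappa<-K$, replace $(\alpha,\kappa)$ by $(\alpha-1,\kappa+N)$. By Theorem \ref{main} ii), the factors in iii) with $|\kappa|>K$ are then exactly the factors defining $\Pi_N$ with $K<\kappa<N-K$. All other factors on either side vanish at the listed points, and $m$ and $m_\infty$ are bounded.
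\end{proof}

The next statement is the counterpart of Iomdin's formula for the Milnor number.

\begin{cor}
On each residue class modulo $d_0$, the degree of $B_{F_N}$ is an affine function of $N$ for large $N$.
\end{cor}

\begin{proof}
Fix the class of $N$, and consider the multiplicity of $-y/N$ as a function of $y\in\frac1{d_0}\Z$. Mark the points $N\alpha$ with $\alpha\in\frac1{d_0}\Z\cap[0,n+1]$. Their differences modulo $\Z$ depend only on the class of $N$.

By Theorem \ref{main}, within distance $K$ of $N\alpha$ the multiplicity is a function of $y-N\alpha$ which is independent of $N$. On the rest of the interval between $N\alpha$ and the next marked point, it is a $1$-periodic function of $y-N\alpha$, again independent of $N$. Elsewhere it is zero. Replacing $N$ by $N+d_0$ lengthens each interval by exactly one period, and so adds a constant to the degree.
\end{proof}

\section{Description of the roots.}

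\subsection{The periodic part.}

For an admissible module $H$, write $\psi^\kappa H=H^{\kappa+k}$ for any integer $k$ with $\kappa+k>0$. We call the class of $\kappa$ a \emph{vertical exponent of $\beta$} if $\psi^\kappa H_\beta\ne0$. By (D), and by \eqref{mult} at nearby points, $\beta$ has a vertical exponent exactly when $-\beta$ is a root of the reduced Bernstein--Sato polynomial of $f$ at points outside $\{g=0\}$ arbitrarily close to $0$.

\begin{lemma}\label{hull}
We have
$$\psi^\kappa L^\alpha=\C[u,v]\,S^{\alpha,\infty}=\C[u,v]\,T^\alpha,\qquad(L^\alpha)^0=\C[u,v]\,\pi_{\alpha,0}(\Lambda)+\partial_z(L^\alpha)^1 .$$
\end{lemma}

\begin{proof}
By exactness, $(L^\alpha)^\kappa=\pi_{\alpha,\kappa}(\cL)$. Since $\cL=\sum_{k\ge0}\partial_z^k\,\C[\theta,\eta]\,\Lambda$, we get
$$(L^\alpha)^\kappa=\sum_{k\ge0}\partial_z^k\,\C[u,v]\,\pi_{\alpha,\kappa+k}(\Lambda).$$
For $\kappa=0$ this gives the second formula. For $\kappa>0$, the map $\partial_z:\cM^{\alpha,\kappa+1}\to\cM^{\alpha,\kappa}$ corresponds to the automorphism $\kappa+v$ of $\Psi$. This gives the first formula.
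\end{proof}

\begin{prop}\label{bulk}
Let $r\ge1$ be an integer such that $(\lambda u+\lambda'v)^r=0$ on $\Psi^{\alpha,\kappa}$ for some $(\lambda,\lambda')\ne(0,0)$.
\begin{enumerate}[i)]
\item If $\kappa$ is a vertical exponent of $\alpha$, then $m_\infty(\alpha,\kappa)>0$.
\item If $m_\infty(\alpha,\kappa)>0$, then $\kappa$ is a vertical exponent of $\alpha-k$ for some integer $k$ with $0\le k<r$.
\item If $r=1$, then $m_\infty(\alpha,\kappa)$ is the larger of the nilpotency orders of $u$ and $v$ on $\psi^\kappa H_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\eps$ generic. Put $E^\alpha=\psi^\kappa L^\alpha$ and $Y^\alpha=\C[u+\eps v]\,T^\alpha$. By Lemma \ref{hull}, $E^\alpha=\C[u,v]\,Y^\alpha$. So $Y^\alpha=Y^{\alpha-1}$ implies $E^\alpha=E^{\alpha-1}$, which proves i).

The relation $\big(\lambda(u+\eps v)+(\lambda'-\eps\lambda)v\big)^r=0$ shows that $1,v,\dots,v^{r-1}$ generate $\C[u,v]$ as a module over $\C[u+\eps v]$. Since $T^\alpha$ contains $v^jS^{\alpha-r+1,\infty}$ for $0\le j<r$, we obtain
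$$E^{\alpha-r+1}\subset Y^\alpha\subset E^\alpha .$$
If $\kappa$ is not a vertical exponent of any of $\alpha,\dots,\alpha-r+1$, then
$$Y^\alpha\subset E^\alpha=E^{\alpha-r}\subset Y^{\alpha-1}.$$
This proves ii). If $r=1$, then $Y^\alpha/Y^{\alpha-1}=\psi^\kappa H_\alpha$, and one of $u,v$ is a scalar multiple of the other. This proves iii).
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}[1)]
\item Up to a constant, $u$ is the logarithm of the unipotent part of the monodromy of $f$. If this monodromy is semisimple on the vanishing cycle module outside $\{g=0\}$, then $u=0$ on $\Psi$ by (D), so $r=1$. With Corollary \ref{period}, this gives the list of roots stated in the introduction.
\item Suppose that the singular locus of $f$ meets $\{g=0\}$ only at $0$, as in Steenbrink's conjecture. Then every $\cM^{\alpha,\kappa}$ is a finite sum of copies of the simple module supported at $0$, and Definition \ref{defm} is finite-dimensional linear algebra.
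\end{enumerate}

\subsection{Persistence of the roots of $B_f$.}

\begin{prop}\label{persist}
Let $-\alpha$ be a root of $B_f$ of multiplicity $\mu$. There is $\kappa\in\Q$ such that $(s+\alpha+\kappa/N)^\mu$ divides $B_{F_N}$ for all large $N$. If $\alpha$ has no vertical exponent, one can take $\kappa=0$.
\end{prop}

\begin{proof}
Let $k=\max_\kappa m(\alpha,\kappa)$. If $\alpha$ has no vertical exponent, let $k=m(\alpha,0)$ instead. By Theorem \ref{main} and \eqref{mult}, it suffices to show that $u^kH_\alpha=0$.

First, $u^k$ kills every $\psi^\kappa H_\alpha$. This is trivial if there is no vertical exponent. Otherwise $k\ge m_\infty(\alpha,\kappa)$, so
$$(u+\eps v)^k\,T^\alpha\subset\psi^\kappa L^{\alpha-1}$$
for almost all $\eps$. The right side does not depend on $\eps$, so the inclusion holds for $\eps=0$ as well. Lemma \ref{hull} gives the assertion.

In the same way, $k\ge m(\alpha,0)$ and $U^{\alpha-1,0}\subset(L^{\alpha-1})^0$ give $u^k\,\pi_{\alpha,0}(\Lambda)\subset(L^{\alpha-1})^0$. By the first step and the second formula of Lemma \ref{hull}, $u^k$ kills $(H_\alpha)^0$. Thus all components of index $\kappa\ge0$ of the module $u^kH_\alpha$ vanish. By (D), this module is zero.
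\end{proof}

\begin{cor}
For every integer $k$ and every $\epsilon>0$ there is a germ $F$ with an isolated singularity, having the same $k$-jet as $f$, with the following property. Each root of $B_f$ is within $\epsilon$ of a root of $B_F$ of at least the same multiplicity.
\end{cor}

\begin{proof}
By Proposition \ref{finite} i), the singular locus of $F_N$ is the intersection of that of $f$ with $\{g=0\}$. Apply Proposition \ref{persist} successively with $g=x_1,\dots,x_n$.
\end{proof}

\subsection{Cones.}

Let $f$ be homogeneous of degree $d$, with $n\ge2$. Assume that the hypersurface it defines in $\mathbb P^{n-1}$ has isolated singularities, of arbitrary type. Let $g$ be a linear form which vanishes at none of them. Write $\prod_\beta(s+\beta)^{m_\beta}$ for the least common multiple of the reduced Bernstein--Sato polynomials of these singularities.

\begin{prop}\label{cone}
The periodic part of $B_{f+g^N}$ is
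$$\Pi_N(s)=\lcm_{\beta}\ \lcm_{j\in\Z,\ d\beta\le j<d\beta+N}\Big(s+\frac{j+(N-d)\beta}{N}\Big)^{m_\beta}.$$
\end{prop}

\begin{proof}
The modules $\cM^{\alpha,\kappa}$ are supported at $0$. So the Euler field $\chi=\sum x_i\partial_{x_i}$ acts on them semisimply, with integer eigenvalues. In $\cM$ we have $(\chi+d\theta+\eta)\delta=0$. For $e=\pi_{\alpha,\kappa}(\delta)$ this gives
$$(\chi+d\alpha+\kappa)\,e=-(du+v)\,e .$$
Since $du+v$ is nilpotent and $D$-linear, a power of $\chi+d\alpha+\kappa$ kills $e$. By semisimplicity both sides vanish.

The elements $e$ generate $\bigoplus\cM^{\alpha,\kappa}$ over $A$. Hence $v=-du$ on every component, and $\cM^{\alpha,\kappa}=0$ unless $d\alpha+\kappa\in\Z$. By Proposition \ref{bulk} iii), $m_\infty(\beta,-d\beta)$ is the least $k$ such that $u^k$ kills all the nearby cycles of $H_\beta$. By (D), it is the least $k$ such that $u^kH_\beta$ is supported in $\{g=0\}$. Away from $0$, $f$ is locally a unit times the pull-back, by a submersion, of a local equation of the projective hypersurface. So this integer is $m_\beta$. It remains to put $j=d\beta+\kappa$.
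\end{proof}

\subsection{Examples.}\label{examples}

\noindent{\bf 1.} Take $f=xy^2$ and $g=x$, so that $B_f=(s+\frac12)(s+1)$. The germ $F_N$ is the simple singularity $D_{N+1}$. The roots of $B_{F_N}(-s)$ are its spectral numbers:
$$1\qquad\text{and}\qquad\frac12+\frac{\frac12+j}{N},\quad0\le j<N .$$
The first is the fixed root predicted by Proposition \ref{persist}. The others form the periodic part, with $\beta=\frac12$ and vertical exponent $\frac12$.

\medskip
\noindent{\bf 2.} Take $f=y^3+x^3y^2$ and $g=x$, which gives Arnold's series $J_{3,N-9}$. The singular locus of $f$ is the $x$-axis, and the transversal type is $A_1$. By Proposition \ref{bulk}, the roots of $\Pi_N(-s)$ lie in $[\frac12,\frac32)$. This interval also contains all the $N$-dependent terms of Steenbrink's formula.

For $N>9$, the segment from $(3,2)$ to $(N,0)$ is an edge of the Newton polygon of $F_N$. It defines a rupture divisor of the minimal embedded resolution, with candidate exponent $\frac12-\frac1{2N}$. By the theorems of Veys [V.95] and Loeser [Lo.88] on plane curves, the candidate exponent of a rupture divisor is a root of $b_{F_N}(-s)$. So $\frac12-\frac1{2N}$ is a root of $B_{F_N}(-s)$ which depends on $N$ and lies outside $[\frac12,\frac32]$. The finite correction in Corollary \ref{period} therefore cannot be omitted.

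\section*{References}

\begin{description}
\item[{[A.25]}] E. Artal Bartolo: {\it Superisolated singularities and friends.} arXiv:2503.18176.
\item[{[AGGL.26]}] E. Artal Bartolo, P. D. Gonz\'alez P\'erez, M. Gonz\'alez Villa, E. Le\'on Cardenal: {\it Denef--Loeser zeta functions of suspensions and L\^e--Yomdin singularities.} arXiv:2604.24523.
\item[{[BLM.91]}] J. Brian\c con, Y. Laurent, Ph. Maisonobe: {\it Sur les modules diff\'erentiels holonomes r\'eguliers, coh\'erents relativement \`a une projection.} C. R. Acad. Sci. Paris 313 (1991), p. 285--288.
\item[{[GLM.06]}] G. Guibert, F. Loeser, M. Merle: {\it Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink.} Duke Math. J. 132 (2006), p. 409--457.
\item[{[I.74]}] I. N. Iomdin: {\it Complex surfaces with a one-dimensional set of singularities.} Siberian Math. J. 15 (1974), p. 748--762.
\item[{[K.75]}] M. Kashiwara: {\it On the maximally overdetermined system of linear differential equations I.} Publ. RIMS 10 (1975), p. 563--579.
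\item[{[K.76]}] M. Kashiwara: {\it $B$-functions and holonomic systems.} Invent. Math. 38 (1976), p. 33--53.
\item[{[K.83]}] M. Kashiwara: {\it Vanishing cycle sheaves and holonomic systems of differential equations.} Lecture Notes in Math. 1016 (1983), p. 134--142.
\item[{[LT.08]}] M. Lejeune-Jalabert, B. Teissier: {\it Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e.} Ann. Fac. Sci. Toulouse 17 (2008), p. 781--859.
\item[{[Lo.88]}] F. Loeser: {\it Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein.} Amer. J. Math. 110 (1988), p. 1--21.
\item[{[M.83]}] B. Malgrange: {\it Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente.} Ast\'erisque 101--102 (1983), p. 243--267.
\item[{[Sb.87]}] C. Sabbah: {\it Proximit\'e \'evanescente I.} Compositio Math. 62 (1987), p. 283--328.
\item[{[Sa.90]}] M. Saito: {\it Mixed Hodge modules.} Publ. RIMS 26 (1990), p. 221--333.
\item[{[Sa.91]}] M. Saito: {\it On Steenbrink's conjecture.} Math. Ann. 289 (1991), p. 703--716.
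\item[{[Sa.94]}] M. Saito: {\it On microlocal $b$-function.} Bull. Soc. Math. France 122 (1994), p. 163--184.
\item[{[Si.90]}] D. Siersma: {\it The monodromy of a series of hypersurface singularities.} Comment. Math. Helv. 65 (1990), p. 181--197.
\item[{[St.89]}] J. H. M. Steenbrink: {\it The spectrum of hypersurface singularities.} Ast\'erisque 179--180 (1989), p. 163--184.
\item[{[V.95]}] W. Veys: {\it Determination of the poles of the topological zeta function for curves.} Manuscripta Math. 87 (1995), p. 435--448.
\item[{[Y.78]}] T. Yano: {\it On the theory of $b$-functions.} Publ. RIMS 14 (1978), p. 111--202.
\end{description}

\end{document}
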